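\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathbb O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\R}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
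\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Simple groups in henselian fields]{On simple groups definable in henselian fields of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinite simple groups which are existentially definable in $\mathbb F_q((t))$ come from isotropic pseudo-simple algebraic groups. The same holds over every perfect henselian field, and over every henselian field of finite rank and finite degree of imperfection. No linearity is assumed. In separably tame fields of this kind, and in algebraically closed valued fields with a section of the residue map, we treat all definable groups in the home sort.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recurring expectation in model theory is that a simple group which can be defined in a well-behaved field is an algebraic group in disguise. This is so for algebraically closed fields \cite{poizat} and for o-minimal fields \cite{pps}. Gismatullin, Halupczok and Macpherson \cite{ghm} recently confirmed it for Hensel minimal valued fields of characteristic $0$. In characteristic $p$ their theorem covers only algebraically closed valued fields, and only groups which are already given as groups of matrices. There are three obstacles to going further. Definable functions need not be generically differentiable. An imperfect field $K$ is in definable bijection with $K^{[K:K^p]}$ when this degree is finite, so there is no useful dimension. And for the most important example, the local field $\mathbb F_q((t))$, no description of the definable sets is known.

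In this paper we give a method which needs neither a dimension nor a description of the definable sets. It uses only that the group law is preserved by infinitesimal deformations of the field. Our main result is the following.

\begin{theorem}\label{main}
Let $(K,v)$ be a non-trivially valued henselian field of finite degree of imperfection. If $K$ is imperfect, assume that $(K,v)$ is elementarily equivalent to a valued field of finite rank. Let $G$ be an infinite non-abelian group definable in $(K,v)$, with universe a subset of $K^N$, and with no proper infinite definable normal subgroup. Suppose that
\begin{enumerate}
\item[(i)] $G$ is existentially definable, or
\item[(ii)] $(K,v)$ is separably tame.
\end{enumerate}
Then there is a $K$-isotropic pseudo-simple $K$-group $\bG$ such that $G/Z(G)$ is definably isomorphic to an open normal subgroup $G^*$ of $\bG(K)$ with $\bG(K)^+\le G^*$.
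\end{theorem}

The terminology is explained in Section~\ref{sec:back}. Over a perfect field, pseudo-simple means semisimple and almost $K$-simple, so the conclusion is that of \cite[Theorem 1.0.1]{ghm}. Over an imperfect field the wider class is the natural one. It accounts for groups such as $\SL_n(L)$ with $L/K$ inseparable, and for the exotic groups of \cite{cgp} in characteristics $2$ and $3$.

The introduction of \cite{ghm} asks for a version of the classification, at least in the algebraically closed case, for fields expanded by a section of the residue map. The same method answers this.

\begin{theorem}\label{section}
Let $(K,v)$ be a non-trivially valued henselian field which has equicharacteristic $0$ or is algebraically closed, and let $i\colon k\to K$ be a field embedding which is a section of the residue map. Let $G\subseteq K^N$ be an infinite non-abelian group definable in $(K,v,i)$, with no proper infinite definable normal subgroup. Then either the conclusion of Theorem~\ref{main} holds, or $G/Z(G)$ is definably isomorphic to a group interpretable in the pure field $k$.
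\end{theorem}

These results have two main limitations. First, for $\mathbb F_q((t))$ we reach only existentially definable groups. This would cover all definable groups if the field were model complete with parameters, which is an open question. Second, we work in the home sort and do not allow analytic structure, so Theorem~\ref{main} does not contain the characteristic $0$ theorem of \cite{ghm}. The hypothesis on the rank is used only at the last step. Without it we still show that $G/Z(G)$ is an open subgroup of an isotropic pseudo-simple group.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Every infinite simple group which is existentially definable in $K=\mathbb F_q((t))$ is isomorphic to $\bG(K)^+$ for some $K$-isotropic pseudo-simple $K$-group $\bG$.
\item[(ii)] The conclusion of Theorem~\ref{main} holds for all infinite non-abelian definably simple groups in the home sort of a separably closed non-trivially valued field of finite degree of imperfection.
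\item[(iii)] Let $K$ be algebraically closed and non-trivially valued, of any characteristic, with a section of the residue map. Every infinite non-abelian definably simple group in the home sort is definably isomorphic to a simple algebraic group over $K$ or over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), $\bG(K)^+$ is a non-trivial normal subgroup of the simple group $G^*$. The fields in (ii) are separably tame, and each is elementarily equivalent to one of rank one \cite{kp}. For (iii), $\bG(K)^+=\bG(K)$ when $K$ is algebraically closed, and groups interpretable in the pure field $k$ are algebraic \cite[Chapter 4]{poizat}.
\end{proof}

The proof has three stages. In the first we construct an infinitesimal subgroup $\mu$ of $G$. A \emph{deformation} is a field embedding which moves each element by an infinitesimal amount, and $\mu$ consists of the elements $a^{-1}\sigma(a)$, where $\sigma$ is a deformation and $a\in G$ is generic. To find generic elements without a dimension, we adapt the stratified ranks used for groups in stable and simple theories \cite{poizat,pillay}.

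In the second stage we make $G$ linear. The group $\mu$ carries a ring of Nash functions, on which $G$ acts by conjugation. This ring is an infinite union of Noetherian local rings, and the action need not preserve any of them. Nevertheless a compactness argument yields definable finite-dimensional representations on spaces of jets. A separability argument then shows that, after a Weil restriction, the image of $G$ is open in its Zariski closure.

The third stage follows the plan of \cite{ghm}. A definably simple open subgroup is unbounded, and an unbounded open subgroup contains $\bG(K)^+$.

Two of the steps may be useful elsewhere. Theorem~\ref{fc} says that every group as in (i) or (ii) of Theorem~\ref{main}, simple or not, is definably linear modulo its FC-centre. Theorem~\ref{tits} proves Tits's theorem on unbounded open subgroups for all henselian valuations. For archimedean value groups a form of this is in \cite{prasad}. For other value groups it was obtained in \cite[Theorem 4.1.2]{ghm} for definable subgroups in characteristic $0$.

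We mention some related work. Groups in separably closed fields were studied in \cite{messmer,bd}, and in separably closed valued fields in \cite{rideau}. Infinitesimal subgroups and adjoint representations are central to \cite{hhp}, in characteristic $0$. Higher jets were used to prove linearity of analytic pro-$p$ groups in \cite{jaikin}. The use of $\lambda$-functions and separability to find open pieces in existentially definable sets is due to Anscombe \cite{anscombe}. Over local fields, Pink \cite{pink} describes compact linear groups, and Caprace and Stulemeijer \cite{cs} describe simple locally compact groups with a linear open subgroup. Our groups come with neither a topology nor a representation.

{\bf Organisation of paper.} Section~\ref{sec:back} contains background. The infinitesimal subgroup and the adjoint representations are constructed in Section~\ref{sec:inf}. Section~\ref{sec:bdd} deals with open subgroups of algebraic groups. Theorems~\ref{main} and \ref{section} are proved in Section~\ref{sec:proof}.

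{\bf Further directions.} We leave two questions open.

\begin{problem}
Does Theorem~\ref{main} hold without the hypotheses on the rank and on the degree of imperfection?
\end{problem}

\begin{problem}
Does Corollary~\ref{cor}(i) hold for all simple groups definable in $\mathbb F_q((t))$?
\end{problem}

\section{Background}\label{sec:back}

Throughout, $(K,v)$ is a non-trivially valued henselian field with value group $\Gamma$ and residue field $k$. We also write $v$ for the extension to $K^{\alg}$. The valuation of a tuple or matrix is the least valuation of an entry, and a set is \emph{bounded} if the valuations of its members are bounded below. The words \emph{open} and \emph{neighbourhood} refer to the valuation topology unless we say otherwise.

\subsection{Valued fields}\label{sec:val}

We use the implicit function theorem in the following form; see \cite[Section 9]{gpr}.

\begin{fact}\label{ift}
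Let $f\colon V\to W$ be a morphism of $K$-varieties and let $x\in V(K)$. If $f$ is smooth at $x$, it maps neighbourhoods of $x$ in $V(K)$ onto neighbourhoods of $f(x)$ in $W(K)$. If $f$ is \'etale at $x$, it is a local homeomorphism there. If $V$ is smooth and irreducible, every non-empty open subset of $V(K)$ is Zariski dense.
\end{fact}

Let $p$ be the characteristic exponent of $K$, and suppose that $m=[K:K^p]$ is finite. This is what is meant by \emph{finite degree of imperfection}. Fix a basis $t_1,\dots,t_m$ of $K$ over $K^p$, with $t_1=1$, and define the \emph{$\lambda$-functions} by
\[x=\sum_{j=1}^m t_j\lambda_j(x)^p.\]
For a tuple $a$, let $\lambda a$ be the tuple of all $\lambda_j$ of all its entries. Let $\lambda^na$ be the $n$-th iterate, and let $\lambda^\infty a$ list all the iterates. The map $\lambda\colon K\to K^m$ is a bijection with polynomial inverse. In characteristic $0$ it is the identity.

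Let $\KK$ be an elementary extension of $K$. A subfield $E$ with $K\subseteq E\subseteq\KK$ is closed under $\lambda$ if and only if $\KK/E$ is separable. The class of such subfields is closed under composita and under relative algebraic closure.

For $x\in M_d(K)$, take $p^n$-th roots of the entries, and let $\theta_n(x)$ be the matrix over $K$ of the resulting endomorphism of $(K^{1/p^n})^d$. Then
\[\theta_n\colon M_d(K)\to M_{dm^n}(K)\]
is a definable ring embedding whose image is a $K$-subspace. The entries of $\theta_n(x)$ and of $\lambda^nx$ are $K$-linear functions of each other. In particular, the inverse of $\theta_n$ is a polynomial map on this subspace.

A henselian field is \emph{separably tame} if all its finite separable extensions are tame. This is a first-order condition. Examples are separably closed valued fields, algebraically maximal Kaplansky fields, and the Hahn field $\mathbb F_q((t^{\mathbb Q}))$.

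\begin{fact}[Kuhlmann and Pal \cite{kp}]\label{ake}
A separable extension of separably tame fields of the same finite degree of imperfection is elementary if the induced extensions of value groups and of residue fields are elementary.
\end{fact}

\subsection{Linear algebraic groups}

A \emph{$K$-group} is a smooth closed subgroup of some $\GL_d$ over $K$. The Zariski closure of a subgroup of $\GL_d(K)$ is a $K$-group. A connected $K$-group is \emph{pseudo-simple} if it is non-commutative and has no non-trivial proper connected normal $K$-subgroup \cite[Section 3.1]{cgp}. It is then perfect, that is, equal to its derived group.

A \emph{cocharacter} of a connected $K$-group $\bG$ is a $K$-homomorphism $\omega\colon\mathbf G_m\to\bG$, and $\bG$ is \emph{$K$-isotropic} if it has a non-trivial one. Let $\mathbf Z_\omega$ be the centraliser of $\omega$, and let $\bU_\omega$ be the group of those $u$ with $\lim_{z\to0}\omega(z)u\omega(z)^{-1}=1$. These are connected $K$-groups, $\mathbf Z_\omega$ normalises $\bU_{\omega}$ and $\bU_{-\omega}$, and multiplication
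\[\bU_{-\omega}\times\mathbf Z_\omega\times\bU_\omega\to\bG\]
is an open immersion \cite[Proposition 2.1.8]{cgp}. We write $\bG(K)^+$ for the subgroup generated by all the $\bU_\omega(K)$. For semisimple groups this is the usual group of Tits.

\begin{lemma}\label{cell}
Let $\omega$ be a non-trivial cocharacter of a connected perfect $K$-group $\bG$. Then $\bU_\omega(K)$ and $\bU_{-\omega}(K)$ generate a non-trivial normal subgroup of $\bG(K)$. If $\bG$ is semisimple and almost $K$-simple, this subgroup is $\bG(K)^+$.
\end{lemma}

\begin{proof}
The group $\bG(K)$ is Zariski dense, so it is generated by the $K$-points of the Zariski open set $\bU_{-\omega}\mathbf Z_\omega\bU_\omega$. This gives normality. If $\omega$ were central, the determinant on a weight space of non-zero weight would be a non-trivial character of $\bG$. So $\bU_\omega$ or $\bU_{-\omega}$ has positive dimension, and hence has infinitely many $K$-points. The last assertion is \cite[Proposition 6.2(v)]{bt}.
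\end{proof}

\subsection{Model theory}\label{sec:model}

Definable means definable with parameters. We consider a group $G\subseteq K^N$ in one of three settings. In each of them $K$ has finite degree of imperfection.
\begin{enumerate}
\item[(A)] The graph of the multiplication of $G$ is defined by an existential formula in the language of valued fields. This is what we mean by saying that $G$ is \emph{existentially definable}.
\item[(B)] $(K,v)$ is separably tame, and $G$ is definable in $(K,v)$.
\item[(C)] $(K,v,i)$ is as in Theorem~\ref{section}, and $G$ is definable in this structure.
\end{enumerate}
As in \cite{ghm}, $G$ is \emph{definably almost simple} if it has no proper infinite definable normal subgroup. This property passes to elementary extensions.

\begin{lemma}\label{almost}
Let $G$ be infinite, non-abelian and definably almost simple. Then $G$ has no proper definable subgroup of finite index, every non-central conjugacy class is infinite, and every proper definable normal subgroup lies in the finite group $Z(G)$. The group $G/Z(G)$ is non-abelian and definably simple.
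\end{lemma}

\begin{proof}
A definable subgroup of finite index has a definable normal core of finite index, so it equals $G$. Applying this to centralisers shows that finite conjugacy classes, and hence finite normal subgroups, are central. If $G/Z(G)$ were abelian, all conjugacy classes would be finite.
\end{proof}

The remaining two lemmas concern setting (C). They are close to the quantifier elimination of \cite[Section 6]{hk2}. Let $\rv\colon K\to\RV$ be the leading term map. The valued fields in (C) eliminate field quantifiers relative to $\RV$, and in them $k$ is stably embedded as a pure field \cite{flenner,hk1}. Put $s=i\circ\res$, a function on the valuation ring.

\begin{lemma}\label{bnf}
Let $f\colon A\to A'$ be an isomorphism between subfields of an elementary extension of $(K,v,i)$. Suppose that $A$ and $A'$ are closed under $s$, that $f$ commutes with $s$, and that $f$ induces an elementary map on $\RV$. Then $f$ is elementary for $(K,v,i)$.
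\end{lemma}

\begin{proof}
We show that, in a sufficiently saturated model, such maps form a back-and-forth system. Given $c$, choose a small subfield $E\supseteq A(c)$ closed under $s$. Extend the map induced by $f$ to an elementary map $\bar f$ on $\rv(E)$.

Let $(\alpha_j)$ be a basis of the residue field $k_E$ over the residue field $k_A$. Every element of the ring $A[i(k_E)]$ has the form $\sum a_ji(\alpha_j)$ with $a_j\in A$. As the $\alpha_j$ are linearly independent over $k_A$, the terms of least valuation in such a sum do not cancel. So the expression is unique, and its leading term is the sum of the leading terms of those terms. The same holds for $A'$ and the $\bar f(\alpha_j)$. Hence $i(\alpha)\mapsto i(\bar f\alpha)$ extends $f$ to the field $A\,i(k_E)$, compatibly with $\bar f$.

By relative quantifier elimination, this extension together with $\bar f$ is elementary for the valued field. So it extends to $E$, still inducing $\bar f$. The resulting map commutes with $s$, because it has the prescribed values on $i(k_E)$.
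\end{proof}

\begin{lemma}\label{internal}
In setting (C), let $\KK$ be a sufficiently saturated model, with residue field $\mathbf k$, and let $M\prec\KK$ be small.
\begin{enumerate}
\item[(i)] Every definable subset of $\mathbf k^n$ is definable in the pure field $\mathbf k$.
\item[(ii)] Every element of $\KK$ which is algebraic over the field $M\,i(\mathbf k)$ is definable over $M\cup\mathbf k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha,\alpha'\in\mathbf k^n$ have the same type over $k_M$ in the pure field. They then have the same type over $\rv(M)$ in $\RV$. As in the previous proof, $i(\alpha)\mapsto i(\alpha')$ defines an $M$-isomorphism to which Lemma~\ref{bnf} applies. So $\alpha$ and $\alpha'$ have the same type over $M$. Since $M$ is arbitrary, (i) follows by compactness.

(ii) The field $E=M\,i(\mathbf k)$ has residue field $\mathbf k$ and value group $vM$. As $v\KK/vM$ is torsion-free, the relative algebraic closure of $E$ in $\KK$ is an immediate extension of the henselisation $E^h$. Now $E^h$ is defectless. In residue characteristic $0$ this is automatic. Otherwise $M$ is algebraically closed and $E$ is a union of function fields over $M$ without transcendence defect, so the generalised stability theorem \cite{kuhlmann} applies. Thus $E^h$ is relatively algebraically closed in $\KK$. Its elements are definable over $E$, since it has only one valued $E$-embedding into $\KK$.
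\end{proof}

\section{Infinitesimal subgroups and adjoint representations}\label{sec:inf}

In this section $G$ is any group in one of the settings (A)--(C). Fix a $\kappa$-saturated elementary extension $\KK$ of $K$, where $\kappa>|K|$ is regular, and call a set \emph{small} if it has size less than $\kappa$. Fix also a $|\KK|^+$-saturated elementary extension $\LL$ of $\KK$. We write $G$ for $G(\KK)$. Sets and tuples are small and lie in $\KK$ unless we say otherwise.

\subsection{Deformations}

Let $P$ be empty in settings (A) and (B), and let $P$ be the image of $i$ in setting (C). Let $\cl B$ be the smallest relatively algebraically closed subfield of $\KK$ which contains $K\cup P(\KK)\cup B$ and is closed under $\lambda$. We use angle brackets only in this sense. The extension $\KK/\cl B$ is regular, and $\cl{Ba}$ is separably algebraic over $\cl B(\lambda^\infty a)$. The field $\cl B$ is a union of $(K\cup B)$-definable sets. So algebraic independence over $\cl B$ is expressed by a partial type over $K\cup B$.

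We write $a\perp_BC$ if $\cl{Ba}$ and $\cl{BC}$ are algebraically independent over $\cl B$. By regularity they are then linearly disjoint. This relation is symmetric and transitive in the usual sense. We omit $B$ from the notation when it is empty.

Call $x\in\LL$ \emph{infinitesimal} if $v(x)>\gamma$ for all $\gamma\in v\KK$. The infinitesimals form the maximal ideal of a henselian valuation ring $\OO$ of $\LL$, which contains $\KK$.

\begin{definition}
A \emph{deformation} of a subfield $E\subseteq\KK$ is a field embedding $\sigma\colon E\to\LL$ such that $\sigma(x)-x$ is infinitesimal for all $x\in E$. We write $\Def(B)$ for the set of deformations of $\KK$ which fix $\cl B$ pointwise.
\end{definition}

Members of $\Def(B)$ commute with $\lambda$, and satisfy $\rv(\sigma(x))=\rv(x)$. Note also that if $A\subseteq\KK$ is a subring, a homomorphism $A\to\OO$ which is infinitesimally close to the inclusion sends non-zero elements to units. So it extends to a deformation of the fraction field.

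\begin{lemma}\label{def}
\begin{enumerate}
\item[(i)] If $E\supseteq K$ is closed under $\lambda$, every deformation of $E$ extends to $\KK$.
\item[(ii)] If $a\perp_Bc$ and $\sigma,\sigma'\in\Def(B)$, then some member of $\Def(B)$ agrees with $\sigma$ on $\cl{Ba}$ and with $\sigma'$ on $\cl{Bc}$.
\item[(iii)] There is $\sigma\in\Def(B)$ which sends tuples algebraically independent over $\cl B$ to tuples algebraically independent over $\KK(P(\LL))$. We call such a $\sigma$ \emph{generic}. In particular, the fixed field of $\Def(B)$ is $\cl B$.
\item[(iv)] Every $\sigma\in\Def(\emptyset)$ restricts to a homomorphism $G\to G(\LL)$. In particular, $G\cap\cl B^N$ is a subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\KK/E$ is separable, each finitely generated subextension is the fraction field of a smooth $E$-algebra $A$. Regard $\OO$ as an $E$-algebra through the given deformation. By Hensel's lemma, the inclusion of $A$ in the residue field of $\OO$ lifts to an $E$-algebra homomorphism $A\to\OO$. Saturation of $\LL$ now gives an extension to $\KK$.

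(ii) By linear disjointness, $\sigma$ and $\sigma'$ define a deformation of the compositum. Apply (i).

(iii) By saturation it suffices to treat a finitely generated extension of $\cl B$ in $\KK$. Let $x_1,\dots,x_d$ be a separating transcendence basis. The field $\KK(P(\LL))$ has the same value group as $\KK$. So there are infinitesimals $\epsilon_1,\dots,\epsilon_d$ which are algebraically independent over it: take them with values rationally independent over $v\KK$. Send $x_j$ to $x_j+\epsilon_j$, and extend by Hensel's lemma.

(iv) In setting (A), $\sigma$ is an embedding of valued fields over $K$, so it preserves existential formulas. In setting (B), $\LL/\sigma(\KK)$ is separable because $\sigma$ fixes the $t_j$, and $\sigma$ induces the inclusions of value groups and of residue fields. So $\sigma$ is elementary by Fact~\ref{ake}. In setting (C), $\sigma$ fixes $P(\KK)$ and preserves $\rv$, so it is elementary by Lemma~\ref{bnf}. The last assertion follows from (iii).
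\end{proof}

In setting (A) we have no control over complete types. We use the following substitute for independent conjugates. A \emph{copy} of a tuple $e$ over $B$ is a tuple $e'$ with two properties:
\begin{itemize}
\item $\lambda^\infty e\mapsto\lambda^\infty e'$ defines an isomorphism of the fields which these tuples generate over $\cl B$;
\item whenever $x,y,z\in G$ are made from entries of $e$ and satisfy $xy=z$, the same holds for the corresponding entries of $e'$.
\end{itemize}

\begin{lemma}\label{copy}
For all $e$, $B$ and $C$, the condition that $e'$ is a copy of $e$ over $B$ with $e'\perp_BC$ is expressed by a small partial type in $(e',C)$. It is satisfied by some $e'$ in $\KK$.
\end{lemma}

\begin{proof}
The type says that $\lambda^\infty e'$ satisfies the polynomial equations of $\lambda^\infty e$ over $\cl B$, that the group relations hold, and that the entries corresponding to a fixed transcendence basis of $\lambda^\infty e$ over $\cl B$ are algebraically independent over $\cl{BC}$. For generic $\sigma\in\Def(B)$ it is realised by $\sigma(e)$ in $\LL$. Hence it is realised in $\KK$.
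\end{proof}

\subsection{Generic elements}

Let $a\in G$. An \emph{$n$-chain of length $\ell$} for $a$ over $B$ consists of sets $B\subseteq B_0\subseteq\dots\subseteq B_\ell$ and elements $g_j,h_j\in G\cap\cl{B_j}^N$, for $j<\ell$, such that
\[\trd\bigl(\lambda^n(g_jah_j)/\cl{B_{j+1}}\bigr)<\trd\bigl(\lambda^n(g_jah_j)/\cl{B_j}\bigr).\]
Let $D_n(a/B)$ be the supremum of the lengths of such chains.

\begin{lemma}\label{rank}
\begin{enumerate}
\item[(i)] For each $n$, the numbers $D_n(a/B)$ have a finite maximum $d_n$.
\item[(ii)] $D_n(gah/B)=D_n(a/B)$ for $g,h\in G\cap\cl B^N$.
\item[(iii)] If $B\subseteq C$ then $D_n(a/C)\le D_n(a/B)$. Equality holds for all $n$ if and only if $a\perp_BC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any $g,a,h\in G$ we have $gah\in\cl{g,a,h}^N$. So $\lambda^n(gah)$ is algebraic over $\cl{g,h}(\lambda^ra)$ for some $r$. By compactness, one $r$ works for all triples. Then each step of an $n$-chain lowers the transcendence degree of $\lambda^ra$. So the length of the chain is at most the length of this tuple.

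Part (ii) and the inequality in (iii) are immediate from the definition. If $a\not\perp_BC$, then the transcendence degree of some $\lambda^na$ drops from $\cl B$ to $\cl C$. So every $n$-chain over $C$ can be lengthened by putting $B$ in front, with trivial translations.

Conversely, suppose that $a\perp_BC$, and take a chain over $B$. We may assume that the entries of $g_j$ and $h_j$ lie in $B_j$. Let $e$ list $a$, the set $B_\ell$, and the products $g_ja$ and $g_jah_j$. A copy of $e$ over $Ba$ gives another chain for $a$ over $B$, so by Lemma~\ref{copy} we may assume that $e\perp_{Ba}C$. Then $e\perp_BC$. So adding $C$ to every $B_j$ changes none of the transcendence degrees, and we obtain a chain over $C$.
\end{proof}

Call $a\in G$ \emph{generic over $B$} if $D_n(a/B)=d_n$ for all $n$, and \emph{generic} if this holds for $B=\emptyset$.

\begin{proposition}\label{generic}
Generic elements exist over every $B$. An element $a$ is generic over $B$ if and only if it is generic and $a\perp B$. In that case $ca$ and $ac$ are generic over $B$ for all $c\in G\cap\cl B^N$.
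\end{proposition}

\begin{proof}
Only existence is not immediate from Lemma~\ref{rank}. For each $n$ choose $a_n$ with $D_n(a_n)=d_n$. Let $e_n$ list $a_n$ and a chain of length $d_n$, together with the products as above. Consider the following conditions on $x$ and on further variables $e_n',u_n,w_n$, for all $n$:
\begin{itemize}
\item $u_n,w_n\in G$, and $e'_n$ is a copy of $e_n$ with $e'_n\perp Bu_nw_n$;
\item $x=u_na'_nw_n$, where $a'_n$ is the part of $e'_n$ corresponding to $a_n$.
\end{itemize}
By Lemma~\ref{copy} they form a small partial type. To satisfy the conditions for $n\le r$, choose copies $e'_0,\dots,e'_r$ which are independent of each other and of $B$, and put $x=a'_0\cdots a'_r$. So the whole type is realised. For such an $x$,
\[D_n(x/B)\ge D_n(x/Bu_nw_n)=D_n(a'_n/Bu_nw_n)=D_n(a'_n)=d_n.\qedhere\]
\end{proof}

\subsection{The infinitesimal subgroup}

For a finite tuple $a$, put
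\[\nu(a/B)=\{\sigma(a):\sigma\in\Def(B)\}.\]
Let $V_n=V_n(a/B)$ be the locus of $\lambda^na$ over $\cl B$, regarded as a $\KK$-variety. By regularity it is geometrically integral, and it is smooth at $\lambda^na$. For $\gamma\in v\KK$, put
\[U_{n,\gamma}=\{y:\lambda^ny\in V_n\text{ and }v(\lambda^ny-\lambda^na)>\gamma\}.\]
These definable sets form a downward directed family, and $\nu(a/B)=\bigcap U_{n,\gamma}(\LL)$. Indeed, a point of the intersection defines a deformation of $\cl B(\lambda^\infty a)$, which extends by Lemma~\ref{def}(i). By saturation, we obtain the following principle.
\begin{quote}
$(*)$\quad A $\KK$-definable condition which holds on $\nu(a/B)$ holds on some $U_{n,\gamma}$.
\end{quote}
The same applies to products of such sets.

Let $\R_n=\R_n(a/B)$ be the henselisation of the local ring of $V_n$ at $\lambda^na$. It is a regular Noetherian local ring with residue field $\KK$. We write $\mm_n$ for its maximal ideal. As $\OO$ is henselian, each point of $\nu(a/B)$ defines a local homomorphism $\R_n\to\OO$. The point $\sigma(a)$ with $\sigma$ generic defines an injective one, since it is Zariski generic in $V_n$ and $\R_n$ is a domain algebraic over the local ring. So we may regard $\R_0\subseteq\R_1\subseteq\cdots$ as rings of functions $\nu(a/B)\to\OO$. We call the members of $\R_n$ \emph{Nash functions of level $n$}. Nash functions on a product of such sets are defined in the same way, from the products of the varieties.

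Concretely, a Nash function of level $n$ is given by a regular function on an \'etale neighbourhood of $\lambda^na$ in $V_n$. By Fact~\ref{ift}, it is therefore the restriction of a $\KK$-definable function on some $U_{n,\gamma}$.

A map is \emph{Nash} if it pulls Nash functions back to Nash functions. By uniqueness in Hensel's lemma, it suffices to check this on the coordinates of the $\lambda^n$. The pull-back of each $\R_n$ then lies in a single level, and pulling back is a local homomorphism.

\begin{lemma}\label{nash}
\begin{enumerate}
\item[(i)] If $a\perp B$, then $\nu(a/B)=\nu(a)$, with the same Nash functions.
\item[(ii)] If $a\perp c$, then $\nu(a,c)=\nu(a)\times\nu(c)$, with the same Nash functions.
\item[(iii)] If $c$ is a tuple from $\cl{Ba}$, then $\sigma(a)\mapsto\sigma(c)$ is a well-defined Nash map $\nu(a/B)\to\nu(c/B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linear disjointness, $V_n(a/B)=V_n(a)$ in (i), and $V_n(a,c)=V_n(a)\times V_n(c)$ in (ii). For (iii), let $x$ be an entry of some $\lambda^rc$. It is separably algebraic over $\cl B(\lambda^na)$ for some $n$. The coefficients of its minimal polynomial define functions in $\R_n$, and $\sigma(x)$ is the unique root of the deformed polynomial which is infinitesimally close to $x$. As $\R_n$ is henselian, this root is given by a function in $\R_n$.
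\end{proof}

\begin{proposition}\label{mu}
There is a subgroup $\mu$ of $G(\LL)$, normalised by $G$, with the following properties.
\begin{enumerate}
\item[(i)] $\nu(a)=a\mu$ for all generic $a$, and $\nu(h)\subseteq h\mu$ for all $h\in G$.
\item[(ii)] The bijections $\mu\to\nu(a)$, $x\mapsto ax$, for $a$ generic, all induce the same ring of Nash functions on $\mu$.
\item[(iii)] Multiplication and inversion on $\mu$, and conjugation by any $g\in G$, are Nash maps.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ be generic over $c\in G$. Then $a\perp c$ and $ca\perp c$, and $\cl{c,a}=\cl{c,ca}$. So by Lemmas~\ref{def}(iv) and \ref{nash},
\[c\,\nu(a)=c\,\nu(a/c)=\nu(ca/c)=\nu(ca),\]
and left translation by $c$ is a Nash isomorphism $\nu(a)\to\nu(ca)$. The same holds on the right.

Let $a,b$ be independent generic elements. Then $\nu(a)b=\nu(ab)=a\nu(b)$, so $a^{-1}\nu(a)=\nu(b)b^{-1}$. Any two generic elements are independent of a common third. Hence $\mu:=a^{-1}\nu(a)=\nu(a)a^{-1}$ does not depend on the generic element $a$. If $a$ is generic over $g$, then $g^{-1}\mu g=(ag)^{-1}\nu(ag)=\mu$. If $a$ is generic over $h$, then
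\[a\,\nu(h)=\nu(ah/a)\subseteq\nu(ah)=ah\mu.\]
This proves (i). By Lemma~\ref{nash}(ii) we have $\nu(a)\nu(b)=\nu(ab)$, so $\mu\mu=\mu$. Also $\mu^{-1}=\nu(a^{-1})a\subseteq\mu$. So $\mu$ is a group.

Call $x\mapsto ax$ the \emph{chart at $a$}. If $c$ is generic over $a$, then $ca^{-1}\perp a$. So the charts at $a$ and $c$ differ by a Nash isomorphism, namely left translation by $ca^{-1}$. This gives (ii).

For (iii), let $a$ be generic over $g$. In the charts at $a$ and $ag$, the map $x\mapsto g^{-1}xg$ is right translation by $g$, so it is Nash. Now let $a,b$ be independent and generic. By Lemma~\ref{nash}, the maps
\begin{align*}
\nu(a)\times\nu(b)&\to\nu(ab),&(y,y')&\mapsto yy',\\
\nu(a)=\nu(a/b)&\to\nu(ba^{-1}),&y&\mapsto by^{-1}
\end{align*}
are Nash. In charts they are $(x,x')\mapsto b^{-1}xb\,x'$ and $x\mapsto ax^{-1}a^{-1}$. Composing with conjugations gives the result.
\end{proof}

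\begin{lemma}\label{central}
If $g\in G$ centralises $\mu$, then its conjugacy class $g^G$ lies in $\cl g^N$. Conversely, if $g^G$ is finite, then $g$ centralises $\mu$.
\end{lemma}

\begin{proof}
Let $g$ centralise $\mu$, let $h\in G$, and let $\sigma\in\Def(g)$. Since $\sigma(h)\in h\mu$, we have $\sigma(hgh^{-1})=hgh^{-1}$. Now apply Lemma~\ref{def}(iii).

If $X=g^G$ is finite, take $a$ generic over $X$. Each $\sigma\in\Def(X)$ fixes $g$ and $aga^{-1}$, so $a^{-1}\sigma(a)$ commutes with $g$. These elements exhaust $\mu$.
\end{proof}

\subsection{Adjoint representations}

Fix a generic element $a$. Using the chart at $a$, we regard the rings $\R_n=\R_n(a)$ as rings of functions on $\mu$. The group $G$ acts on their union by
\[(g\cdot f)(x)=f(g^{-1}xg).\]
The \emph{$r$-jet at level $n$} of $f\in\R_n$ is its image in the finite-dimensional $\KK$-vector space $\R_n/\mm_n^r$.

\begin{lemma}\label{uniform}
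For each Nash function $f$ there is $n$ such that $g\cdot f\in\R_n$ for all $g\in G$. For any such $n$ and any $r$, the $r$-jet of $g\cdot f$ at level $n$ is a definable function of $g$.
\end{lemma}

\begin{proof}
Each $\R_n$ is a union of countably many definable families of functions. A family is obtained by bounding the degrees of the polynomials which describe an \'etale neighbourhood and a regular function on it. Its parameters are the coefficients, the marked point, and the radius of a ball in which the local inverse is unique. Within a family, the jets at level $n$ and at each higher level are definable functions of the parameters, by implicit differentiation.

Fix a family and a level $j$. Consider the set of $g\in G$ such that, for some $\gamma$, the function $g\cdot f$ agrees on $a^{-1}U_{j,\gamma}$ with a member of the family. Here $f$ is represented by a fixed definable function, so this set is definable. There are countably many such sets, and they cover $G$ by Proposition~\ref{mu}(iii) and $(*)$. By saturation, finitely many of them cover $G$. This proves the first assertion. For the second, repeat the argument using only the families which make up the given $\R_n$.
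\end{proof}

\begin{proposition}\label{ad}
There are definable representations $\rho_r\colon G\to\GL_{e_r}(\KK)$, for $r\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] The kernels decrease, and their intersection is the centraliser of $\mu$ in $G$.
\item[(ii)] For each $r$ there are an affine $\KK$-variety $V$, a definable open set $U\subseteq V(\KK)$ and a morphism $\phi$ from $V$ to the space of matrices, such that $\phi(U)\subseteq\rho_r(G)$ and $\rho_r(\mu)\subseteq\phi(U(\LL))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_N\in\R_0$ be the coordinates of $ax$. They separate the points of $\mu$. Let $W$ be the $\KK$-span of all the $g\cdot f_j$. Choose levels $n_0\le n_1\le n_2$ as follows.
\begin{itemize}
\item $W\subseteq\R_{n_0}$. This is possible by Lemma~\ref{uniform}.
\item For every $f\in\R_{n_0}$, the function $(x,y)\mapsto f(x^{-1}yx)$ on $\mu\times\mu$ is Nash of level $n_1$. This is possible by Proposition~\ref{mu}(iii).
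\item $g\cdot\R_{n_1}\subseteq\R_{n_2}$ for all $g\in G$. For this, apply Lemma~\ref{uniform} to the finitely many coordinates on $V_{n_1}$.
\end{itemize}
Put
\[W_r=\{f\in W:g\cdot f\in\mm_{n_2}^r\text{ for all }g\in G\}.\]
These subspaces are $G$-invariant and decreasing. They have intersection $0$, by Krull's intersection theorem. Each $g$ induces a local homomorphism $\R_{n_1}\to\R_{n_2}$, so $W_r\supseteq W\cap\mm_{n_1}^r$. Therefore $W/W_r$ is finite-dimensional, and the class of $f$ in it is a linear function of the $r$-jet of $f$ at level $n_1$.

Let $\rho_r$ be the action on $W/W_r$, and choose $w_1,\dots,w_{e_r}\in W$ representing a basis. The entries of $\rho_r(g)$ are fixed linear functions of the $r$-jets of the $g\cdot w_l$ at level $n_1$. So $\rho_r$ is definable by Lemma~\ref{uniform}. An element lies in all the kernels if and only if it acts trivially on $W$, that is, if and only if it centralises $\mu$. This proves (i).

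For (ii), let $F_l$ be the Nash function of level $n_1$ on $\mu\times\mu$ given by $F_l(x,y)=w_l(x^{-1}yx)$. Its $r$-jet in the variable $y$ at the identity is a tuple of Nash functions of $x$. By $(*)$, the identity defining $F_l$ holds for all $x,y$ in some set $a^{-1}U_{j,\gamma}$ with $j\ge n_1$. After shrinking this set, it follows that for $g$ in it the $r$-jet of $g\cdot w_l$ is the value of that tuple at $g$. So on $a^{-1}U_{j,\gamma}$ the entries of $\rho_r$ are given by Nash functions. Represent them by regular functions on a common affine \'etale neighbourhood $V$ of $\lambda^ja$ in $V_j$, and let $U$ be a sufficiently small ball in $V(\KK)$ around the marked point.
\end{proof}

Recall that the \emph{FC-centre} of a group consists of the elements whose conjugacy class is finite.

\begin{theorem}\label{fc}
In settings (A) and (B), the FC-centre of $G(K)$ is the kernel of a definable homomorphism $G(K)\to\GL_d(K)$, for some $d$.
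\end{theorem}

\begin{proof}
Here $\cl g$ is small, and a small definable set is finite. So by Lemma~\ref{central}, the FC-centre of $G$ is the centraliser of $\mu$. Thus
\[\bigcap_r\ker\rho_r=\bigcup_n\{g\in G:|g^G|\le n\}.\]
By saturation, both sides equal $\ker\rho_r=\{g:|g^G|\le n\}$ for some $r$ and $n$. The existence of such a representation is a first-order statement about parameters, so it descends to $K$.
\end{proof}

\section{Bounded subgroups}\label{sec:bdd}

In this section $(K,v)$ is any non-trivially valued henselian field. By Fact~\ref{ift}, open subgroups of the $K$-points of a connected $K$-group are Zariski dense.

\subsection{Unbounded open subgroups}

Our aim is the following theorem.

\begin{theorem}\label{tits}
Let $\bH\le\SL_d$ be a semisimple almost $K$-simple $K$-group, and let $G$ be an unbounded open subgroup of $\bH(K)$. Then $\bH$ is $K$-isotropic and $G\ge\bH(K)^+$.
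\end{theorem}

The next two lemmas adapt the contraction and trace arguments of \cite{prasad}. The reduction to a rank one subquotient of $\Gamma$ follows \cite{ghm}. We carry it out in a residue field, which makes definability and Hahn fields unnecessary.

\begin{lemma}\label{contract}
Let $\bG\le\GL_d$ be a connected $K$-group, and suppose that $g\in\bG(K)$ has an eigenvalue of non-zero valuation. Then $\bG$ is $K$-isotropic. If $\Gamma$ is archimedean, there is a non-trivial cocharacter $\omega$ such that every open subgroup of $\bG(K)$ containing $g$ contains $\bU_\omega(K)$ and $\bU_{-\omega}(K)$.
\end{lemma}

\begin{proof}
As $K$ is henselian, $K^d$ is a direct sum of $g$-invariant subspaces $E_\gamma$, where all eigenvalues of $g$ on $E_\gamma$ have valuation $\gamma$. The elements $\gamma$ which occur generate a non-zero free abelian group. Choose a non-zero homomorphism $\epsilon$ from this group to $\mathbb Z$. In the archimedean case choose it, by rational approximation, to preserve the strict order between these finitely many $\gamma$.

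Let $\omega(z)$ act on $E_\gamma$ as $z^{\epsilon(\gamma)}$. Any multiplicative relation between the eigenvalues of $g$ also holds between the corresponding eigenvalues of $\omega(z)$. So $\omega(z)$ lies in the Zariski closure of the group generated by the semisimple part of $g$. Hence $\omega$ is a non-trivial cocharacter of $\bG$.

Suppose that $\Gamma$ is archimedean, and let $u\in\bU_\omega(K)$. Then $u-1$ lies in $\bigoplus_{\gamma<\gamma'}\Hom(E_\gamma,E_{\gamma'})$. All eigenvalues of conjugation by $g$ on this space have positive valuation. So $g^nug^{-n}\to1$, and $u$ lies in every open subgroup containing $g$. For $\bU_{-\omega}$, use $g^{-1}$.
\end{proof}

\begin{lemma}\label{burnside}
Let $G\le\GL_d(K)$ have Zariski closure $\bG$, and let $\tau$ be a composition factor of the $\bG$-module $(K^{\alg})^d$. Then there are $b_1,\dots,b_r\in G$ such that every matrix entry of $\tau$ is a $K^{\alg}$-linear combination of the functions $x\mapsto\tr\tau(xb_l)$.
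\end{lemma}

\begin{proof}
By Burnside's theorem $\tau(G)$ spans the full matrix algebra, and the trace form on this algebra is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tits}]
Let $\tau_j$ be the composition factors of $(K^{\alg})^d$. The kernel of $\prod_j\tau_j$ is normal and unipotent, hence finite. So $\prod_j\tau_j$ is a finite morphism. By Lemma~\ref{burnside} there are finitely many $b_l\in G$ with the following property.
\begin{quote}
$(**)$\quad The matrix entries of $x\in\bH$ are integral over the $K^{\alg}$-algebra generated by the functions $x\mapsto\tr\tau_j(xb_l)$.
\end{quote}
Each $\tr\tau_j(y)$ is a sum of eigenvalues of $y$. As $G$ is unbounded, it follows that the eigenvalues of its elements form an unbounded set. In particular $\bH$ is $K$-isotropic, by Lemma~\ref{contract}.

Suppose first that $\Gamma$ has a largest proper convex subgroup. The corresponding coarsening of $v$ is henselian, has archimedean value group, and defines the same topology and the same bounded sets. Lemmas~\ref{contract} and \ref{cell} then give $G\ge\bH(K)^+$.

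Now suppose that there is no such subgroup. Let $\omega$ be a cocharacter and let $u\in\bU_\omega(K)$. We must show that $u\in G$. Choose $c\in K^\times$ such that $G$ contains every $x\in\bH(K)$ with $v(x-1)>v(c)$. Choose a subfield $K_0\subseteq K$, of finite transcendence degree over the prime field and relatively algebraically closed in $K$, such that
\begin{itemize}
\item $c$, $\bH$, $\omega$, $u$ and the $b_l$ are defined over $K_0$;
\item the $\tau_j$ and the integral equations in $(**)$ are defined over $K_0^{\alg}$.
\end{itemize}
The group $vK_0$ has finite rank, so it is not cofinal in $\Gamma$. Choose $g\in G$ such that $\gamma=-v(g)$ exceeds all of $vK_0$.

Let $C$ be the smallest convex subgroup of $\Gamma$ containing $\gamma$, and let $C^-$ be the largest one not containing it. Then $vK_0\subseteq C^-$. Let $\mathcal O_C$ be the valuation ring with value group $\Gamma/C$, and let $F$ be its residue field. Then $F\supseteq K_0$, and $F$ carries a henselian valuation $w$, trivial on $K_0$, with archimedean value group $C/C^-$.

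By Hensel's lemma, reduction $\bH(\mathcal O_C)\to\bH(F)$ is surjective. Let $\bar G$ be the image of $G\cap\bH(\mathcal O_C)$. By the choice of $c$, the group $G$ contains every element whose reduction $\bar x$ satisfies $w(\bar x-1)>0$. So $G$ contains the kernel of reduction, and $\bar G$ is open for $w$. The reduction $\bar g$ of $g$ has $w(\bar g)<0$. By $(**)$, some $\bar gb_l\in\bar G$ has an eigenvalue of negative valuation.

Hensel's lemma also shows that $K_0$ is separably closed in $F$. So the absolute Galois group of $F$ maps onto that of $K_0$, and permutes the simple factors of $\bH$ transitively. Thus $\bH$ is almost $F$-simple. By Lemmas~\ref{contract} and \ref{cell}, applied in $(F,w)$, we have $\bar G\ge\bH(F)^+$. So the reduction of $u$ lies in $\bar G$, and hence $u\in G$.
\end{proof}

\subsection{Non-simplicity of bounded subgroups}

For open subgroups, the following version of \cite[Proposition 4.2.1]{ghm} holds in any expansion of $(K,v)$.

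\begin{proposition}\label{unbounded}
Let $\bG\le\GL_d$ be a non-trivial connected perfect $K$-group, and let $G$ be a definable, definably simple, open subgroup of $\bG(K)$. Then the eigenvalues of the elements of $G$ form an unbounded set.
\end{proposition}

\begin{proof}
Since $\bG$ is not unipotent, $(K^{\alg})^d$ has a non-trivial composition factor $\tau$. It is defined over a finite extension of $K$, on which the valuation is definable in $(K,v)$. If the eigenvalues are bounded, then $\tau(G)$ is bounded, by Lemma~\ref{burnside}.

For $\gamma>0$, the set $G_\gamma=\{g\in G:v(\tau(g)-1)>\gamma\}$ is a definable open subgroup of $G$. As $\tau(G)$ is bounded, the intersection of the $G$-conjugates of $G_\gamma$ contains some $G_{\gamma'}$. This intersection is therefore an infinite definable normal subgroup, so $G_\gamma=G$. As $\gamma$ was arbitrary, $\tau$ is trivial on $G$. This contradicts the Zariski density of $G$.
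\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{section}}\label{sec:proof}

We return to the notation of Section~\ref{sec:inf}, and assume that $G$ is infinite, non-abelian and definably almost simple. We first show that $G/Z(G)$ is open in an algebraic group, provided that it acts non-trivially on $\mu$.

\begin{proposition}\label{open}
Suppose that $G$ does not centralise $\mu$. Then there is a definable homomorphism $G(K)\to\GL_d(K)$, with kernel $Z(G(K))$, whose image is open in the group of $K$-points of its Zariski closure.
\end{proposition}

\begin{proof}
By Proposition~\ref{ad}(i), some $\rho=\rho_r$ is non-trivial. Its kernel contains $Z(G)$, so it equals $Z(G)$ by Lemma~\ref{almost}. Let $V$, $U$ and $\phi$ be as in Proposition~\ref{ad}(ii). Let $\bG_n$ be the Zariski closure of $\theta_n\rho(G)$. It is a $\KK$-group, and it is connected by Lemma~\ref{almost}.

\smallskip
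\emph{Claim 1.} For every $n$, the set $\theta_n\phi(U)$ is Zariski dense in $\bG_n$.

\emph{Proof of Claim 1.} Let $\mathbf N$ be the Zariski closure of $\theta_n\rho(\mu)$ over $\LL$. It is normalised by $\theta_n\rho(G)$, and hence by $\bG_n$. So its preimage in $G(\LL)$ is a definable normal subgroup. This preimage contains $\mu$, so it is not central, and therefore it equals $G(\LL)$. Thus $\mathbf N=\bG_n$. Since $\rho(\mu)\subseteq\phi(U(\LL))$, the claim follows. \qed

\smallskip
\emph{Claim 2.} For some $n$, the set $\theta_n\phi(U)$ contains a non-empty open subset of $\bG_n(\KK)$.

\emph{Proof of Claim 2.} There are dominant morphisms $\bG_{n+1}\to\bG_n$ taking $\theta_{n+1}(x)$ to $\theta_n(x)$. So by Claim~1 and saturation, there is $b\in U(\LL)$ such that, with $z=\phi(b)$, the point $\theta_n(z)$ is Zariski generic in $\bG_n$ over $\KK$ for every $n$.

The field $E=\bigcup_n\KK(\theta_n(z))$ is closed under $\lambda$, so $E(b)/E$ is separable. Choose a separating transcendence basis among the entries of $b$. The remaining entries satisfy separable polynomials, which involve only finitely many elements of $E$. Hence $\KK(\theta_n(z),b)$ is separable over $\KK(\theta_n(z))$ for some $n$.

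Let $Y$ be the locus of $(\theta_n(z),b)$ over $\KK$. The projection $Y\to\bG_n$ is then smooth at this point. Every $(y,b')\in Y(\LL)$ satisfies $b'\in V(\LL)$ and $y=\theta_n\phi(b')$, because the inverse of $\theta_n$ is polynomial. Near our point we also have $b'\in U(\LL)$. By Fact~\ref{ift}, $\theta_n\phi(U(\LL))$ contains a non-empty open subset of $\bG_n(\LL)$. The claim follows, as $\KK\prec\LL$. \qed

\smallskip
We have found a definable homomorphism $\theta_n\rho$ with kernel $Z(G)$, and a Zariski closed set containing its image, in which the image has non-empty interior. This is a first-order statement about parameters, so it holds over $K$. The image then has non-empty interior in the $K$-points of its Zariski closure. Being a subgroup, it is open there.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{section}]
Suppose first that $G$ centralises $\mu$. Choose a non-central $g\in G$, and let $X=g^G$. By Lemmas~\ref{almost} and \ref{central}, $X$ is an infinite definable subset of $\cl g^N$. In settings (A) and (B) this is impossible, as $\cl g$ is small.

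In setting (C), Lemma~\ref{internal} and compactness show that $X$ is in definable bijection with a set interpretable in the pure residue field. The group $G$ acts on $X$ by conjugation, with kernel $Z(G)$ by Lemma~\ref{almost}. By Lemma~\ref{internal}(i) and compactness, the permutations of $X$ which arise are uniformly definable in the pure residue field. Passing to their canonical parameters identifies $G/Z(G)$ definably with a group interpretable in that field. This statement descends to $K$, and is the second alternative of Theorem~\ref{section}.

Now suppose that $G$ does not centralise $\mu$. From here on we work in $K$. Let $G^*$ be the image of $G(K)$ given by Proposition~\ref{open}, and let $\bG\le\GL_d$ be its Zariski closure. By Lemma~\ref{almost}, $G^*$ is definably simple and $\bG$ is connected and non-commutative.

If $\mathbf N$ is a non-trivial connected normal $K$-subgroup of $\bG$, then $G^*\cap\mathbf N(K)$ is open in $\mathbf N(K)$. It is therefore an infinite definable normal subgroup of $G^*$. So $G^*\le\mathbf N(K)$, and $\mathbf N=\bG$. Thus $\bG$ is pseudo-simple. By Proposition~\ref{unbounded}, the eigenvalues of elements of $G^*$ form an unbounded set. So $\bG$ is $K$-isotropic, by Lemma~\ref{contract}.

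Let $G_0$ be the intersection of all the $\bG(K)$-conjugates of $G^*$. We claim that $G_0\ne1$. If $K$ is perfect, then $\bG$ is semisimple and almost $K$-simple, and $G_0\ge\bG(K)^+\neq1$ by Theorem~\ref{tits}.

If $K$ is imperfect, we use the hypothesis on the rank. Consider the following statement: whenever a definable open subgroup of the rational points of a connected perfect algebraic group has an unbounded set of eigenvalues, the intersection of its conjugates is non-trivial. This is expressed by a set of first-order sentences, since smoothness, connectedness and perfectness are constructible conditions on the coefficients of the equations of a group. It holds in every henselian field of finite rank: pass to the coarsening of rank one, and apply Lemmas~\ref{contract} and \ref{cell}. So it holds in $(K,v)$, and again $G_0\ne1$.

Since $G_0$ is a definable normal subgroup of $G^*$, we have $G_0=G^*$. So $G^*$ is normal in $\bG(K)$. Finally, let $\omega$ be a cocharacter and let $u\in\bU_\omega(K)$. For $z\in K^\times$ of large valuation, $\omega(z)u\omega(z)^{-1}$ lies in the open subgroup $G^*$. By normality, $u\in G^*$. Hence $\bG(K)^+\le G^*$.
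\end{proof}

\end{document}
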